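\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cS}{\mathcal S}

\begin{document}

\begin{center}
\LARGE\bf Locally-Scalar Representations of Graphs\\
by a Count of Dimensions
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section*{Preface}

Article \cite{BGP} brings two ideas to bear on the theorem of Gabriel
\cite{Gab}. One is the count of dimensions due to Tits, which takes a few
lines. The other is the theory of Coxeter functors.

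Kruglyak and Roiter \cite{KR} carried the second idea over to Hilbert spaces.
They proved that a tree is a Dynkin graph if and only if it is finitely
representable by locally-scalar representations, and if and only if all
indecomposable representations of the corresponding quiver are unitarizable.
In the Dynkin case they classified the indecomposable locally-scalar
representations by root pairs. Their proof constructs equivalences of
categories and runs two inductions through them. It also uses Gabriel's
theorem and the root and representation theory of extended Dynkin graphs.

Other routes to parts of this result are known. When every vertex is a source
or a sink, an indecomposable finite-dimensional locally-scalar representation
restricts to a representation of the quiver with only scalar endomorphisms
\cite{RKN}, and King's theorem \cite{King} expresses unitarizability through
stability (see \cite{Mel,WY}). Discreteness can be deduced from the
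finite-dimensionality of deformed preprojective algebras of Dynkin type
\cite{CBH}. These routes also rest on substantial earlier theory.

Here we prove the whole theorem by the first idea. A one-line trace identity
gives the inequality $\dim\End M\ge q(\dim M)$, where $q$ is the Tits form.
This inequality yields discreteness, the bound on dimensions and uniqueness,
with no reflections at all. The same identity settles unitarizability, and
does so for every orientation. (The negative half is written out in \cite{KR}
only for quivers whose vertices are sources and sinks.) Root pairs are defined
by reflections, so reflections are still needed to produce them, but only as
the operation $P\mapsto 1-P$ on projections. We use no functors, no
stability, and neither Gabriel's theorem nor the classification of tame
quivers. Beyond linear algebra and the dimension of a variety, we quote only
two classical properties of $q$.

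Several ingredients are borrowed, although we prove all of them. The
inequality is a weak form of Crawley-Boevey's formula for
$\operatorname{Ext}^1$ over a preprojective algebra \cite[Lemma~1]{CB1}. That
paper also studies cyclic modules, and the bound $q(d)\le d_g$ in \S\,2 is
familiar from the dimension formula for quiver varieties \cite{Nak}.
Lemma~\ref{lift}, and its use with a generic parameter, come from
\cite[Theorem~3.3 and Appendix]{CB2}. The construction in
Lemma~\ref{refl} and the choice of the dimension $2\delta$ in
Proposition~\ref{nonunit} are from \cite{KR}; that proposition is related to
the absence of simple modules of dimension $2\delta$ proved in \cite{CB2}.
The count of subrepresentations in its proof is Schofield's \cite{Sch}. Our
contribution is to reduce the theorem to these few short computations.

In \S\,2 we prove that Dynkin graphs are finitely representable. Root pairs
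are treated in \S\,3. In \S\,4 we treat unitarizability and conclude the proof.

\section{Basic definitions}

We follow the terminology of \cite{KR}. Throughout, $G$ is a finite tree with
vertex set $G_v$, and $i\sim j$ means that $i$ and $j$ are adjacent. The
vertices are divided into \emph{even} and \emph{odd} ones so that adjacent
vertices have opposite parity. Put $\eps_i=1$ for even $i$ and $\eps_i=-1$ for
odd $i$. Let $A$ be the adjacency matrix and $\bar i$ the $i$-th coordinate
vector. The \emph{Tits form} is
\[
q(d)=\sum_i d_i^2-\sum_{\text{edges }\{i,j\}}d_id_j=\tfrac12\,d\cdot(2-A)d .
\]
We use the following facts (see, for instance, \cite[\S\,4]{CB3}).
\begin{itemize}
\item[(T1)] If $G$ is a Dynkin graph ($A_n$, $D_n$, $E_6$, $E_7$, $E_8$), then
$q$ is positive definite.
\item[(T2)] Any other tree contains an extended Dynkin tree
($\widetilde D_n$, $\widetilde E_6$, $\widetilde E_7$, $\widetilde E_8$). On an
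extended Dynkin tree there is a vector $\delta$ of positive integers such that
$A\delta=2\delta$, and $q(e)>0$ for all integer vectors
$e\notin\mathbb Z\delta$.
\end{itemize}
For a Dynkin graph, a \emph{positive root} is a vector $d$ of nonnegative
integers with $q(d)=1$. By (T1) there are finitely many of them. For any $G$
the vectors $\bar i$ are called \emph{simple roots}.

A \emph{locally-scalar representation} $\pi$ of $G$ consists of separable
complex Hilbert spaces $H_i$ and bounded operators
$\Gamma_{ij}=\Gamma_{ji}^*\colon H_j\to H_i$ for $i\sim j$, such that
\begin{equation}\label{ls}
\sum_{j\sim i}\Gamma_{ij}\Gamma_{ji}=f_i\,I_{H_i}\qquad(i\in G_v)
\end{equation}
for some numbers $f_i\ge0$. The vector $d=(\dim H_i)$ is the \emph{dimension}
of $\pi$, and $f$ is a \emph{character}. The number $f_i$ is determined when
$i$ lies in the \emph{support} $\{i: H_i\ne0\}$, and is arbitrary otherwise.
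Morphisms are families of bounded operators $H_i\to H_i'$ intertwining all the
$\Gamma_{ij}$. The operator $\Gamma=(\Gamma_{ij})$ on $H=\bigoplus H_i$ is
self-adjoint, so the orthogonal complement of a subrepresentation is a
subrepresentation. Hence a nonzero finite-dimensional $\pi$ is indecomposable
exactly when its only subrepresentations are $0$ and $\pi$.

A representation is \emph{discrete} if it is a direct sum, possibly infinite,
of finite-dimensional ones. The graph $G$ is \emph{finitely representable} if
its locally-scalar representations are all discrete, the indecomposable ones
have bounded dimension, and only finitely many inequivalent indecomposable
ones share a given dimension and character.

Let $Q$ be a quiver obtained by orienting the edges of $G$. A
finite-dimensional complex representation of $Q$ is \emph{unitarizable} if its
spaces admit scalar products for which its maps, together with their adjoints,
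form a locally-scalar representation of $G$.

Let $c^\circ$ be the linear map which replaces $d_i$ by $(Ad)_i-d_i$ at all
even vertices and keeps the odd coordinates. Define $c^\bullet$ in the same way
with the parities exchanged. Both maps are involutions preserving $q$, and
\begin{equation}\label{cc}
c^\circ d+c^\bullet d=Ad .
\end{equation}
Let $\cS$ be the set of pairs $(d,f)$ in which $d\ne0$ is a vector of
nonnegative integers, $f$ is a vector of nonnegative reals, and $d_i+f_i>0$
for all $i$. If $(d,f)\in\cS$ and $f_i>0$ at all even vertices, put
\[
F^\circ(d,f)=(c^\circ d,f'),\qquad
f'_j=\begin{cases}(Af)_j-f_j&\text{if $j$ is odd and }d_j\ne0,\\
f_j&\text{otherwise.}\end{cases}
\]
Define $F^\bullet$ with the parities exchanged. We call $F^\circ$ even and
$F^\bullet$ odd. A \emph{simplest pair} is a pair $(\bar g,f)$ with $f_g=0$ and
$f_i>0$ for $i\ne g$. A \emph{root pair} is obtained from a simplest pair
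$(\bar g,f)$ by applying $F^\circ$ and $F^\bullet$ alternately $k\ge0$ times,
beginning with the map whose parity is opposite to that of $g$; every step must
be defined. Two root pairs are \emph{equivalent} if they have the same $d$ and
their characters agree on the support of $d$.

\begin{example}\label{ex1}
Put $H_g=\mathbb C$ and $H_i=0$ for $i\ne g$. The pairs in $\cS$ formed by the
dimension and a character of this representation are exactly the simplest
pairs $(\bar g,f)$.
\end{example}

\begin{example}\label{ex2}
Place $\mathbb C^2$ at the centre of $\widetilde D_4$. At the four ends place
the lines spanned by $(1,0)$, $(0,1)$, $(\cos t,\sin t)$, $(-\sin t,\cos t)$,
with their inclusions. For $0<t<\pi/2$ these locally-scalar representations are
indecomposable and pairwise inequivalent, and all have dimension and character
$(2;1,1,1,1)$. So the classification by root pairs is a statement about Dynkin
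graphs, as announced in \cite[\S\,1]{KR}.
\end{example}

\section{An inequality for endomorphisms}

In this section we mostly forget scalar products. Let $V=\bigoplus V_i$ be a
finite-dimensional graded space of dimension $d$. Let $\cD$ be the space of
block-diagonal operators on $V$. Let $\cE$ be the space of operators $u$ whose
blocks $u_{ij}\colon V_j\to V_i$ vanish unless $i\sim j$. Then
\[
q(d)=\dim\cD-\tfrac12\dim\cE .
\]
We regard $\eps$, and any real vector $f$, as elements of $\cD$ with scalar
blocks. Each $u\in\cE$ anticommutes with $\eps$. Therefore
\[
\omega(u,v)=\tr(\eps uv)=\sum_i\sum_{j\sim i}\eps_i\tr(u_{ij}v_{ji})
\]
is a nondegenerate skew form on $\cE$. Since
$-\tr(\eps uCv)=\tr(u\eps Cv)=\tr(\eps Cvu)$, we have the identity
\begin{equation}\label{key}
\omega([C,u],v)=\tr\bigl(\eps C(uv+vu)\bigr)\qquad(C\in\cD,\ u,v\in\cE).
\end{equation}

For a real vector $f$, an \emph{$f$-system} is a pair $M=(V,T)$, where
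$T\in\cE$ and the diagonal blocks of $T^2$ are $f_iI_{V_i}$. (This is a module
over a deformed preprojective algebra.) Morphisms are graded maps intertwining
the operators $T$, and subsystems are graded invariant subspaces. A nonzero
system is \emph{simple} if it has no nonzero proper subsystem; by Schur's lemma
its endomorphisms are then scalar. By \eqref{ls}, a finite-dimensional
locally-scalar representation is an $f$-system with $T=\Gamma$, and it is simple
if and only if it is indecomposable. Taking $C=1$ and $u=v=T$ in \eqref{key},
we see that the dimension of any $f$-system satisfies
\begin{equation}\label{trace}
\sum_i\eps_if_id_i=0 .
\end{equation}

\begin{lemma}\label{ineq}
If $M$ is an $f$-system of dimension $d$, then $\dim\End M\ge q(d)$.
\end{lemma}

\begin{proof}
For $C,D\in\cD$, identity \eqref{key} gives
\[
\omega([C,T],[D,T])=\tr\bigl(\eps C[D,T^2]\bigr)=0,
\]
because the diagonal blocks of $[D,T^2]$ vanish. So the map $\cD\to\cE$,
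$C\mapsto[C,T]$, has isotropic image, and its rank is at most
$\frac12\dim\cE$. Its kernel is $\End M$.
\end{proof}

\begin{proposition}\label{discrete}
Every locally-scalar representation of a Dynkin graph is discrete.
\end{proposition}

\begin{proof}
Take a vertex $g$ and a nonzero $v\in H_g$. Let $W_k$ be the span of the
vectors obtained from $v$ by applying at most $k$ of the operators
$\Gamma_{ij}$, and let $W_{-1}=0$. Fix $n$ and form the graded space
\[
M=\bigoplus_{k=0}^nW_k/W_{k-1}.
\]
It has the same dimension vector $d$ as $W_n$. Each $\Gamma_{ij}$ induces maps
$W_k/W_{k-1}\to W_{k+1}/W_k$ for $k<n$, and we let it act as zero on the last
summand. By \eqref{ls} the operator $\sum_j\Gamma_{ij}\Gamma_{ji}$ preserves
$W_k$, so it induces the zero map $W_k/W_{k-1}\to W_{k+2}/W_{k+1}$. Thus $M$ is
a $0$-system. It is generated by $v$, so an endomorphism of $M$ is determined
by the image of $v$, which lies in $M_g$. By Lemma~\ref{ineq},
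\[
q(d)\le\dim\End M\le d_g .
\]
As $q$ is positive definite, this bounds $d$ independently of $n$. Hence
$W_n=W_{n+1}$ for some $n$, and $W_n$ is a nonzero finite-dimensional
subrepresentation.

Now take a maximal family of mutually orthogonal nonzero finite-dimensional
subrepresentations. The orthogonal complement of their sum is a locally-scalar
representation, and by what we have just proved it must be zero.
\end{proof}

\begin{proposition}\label{rigid}
Let $G$ be a Dynkin graph and $N$ a simple $f$-system of dimension $e$. Then
$q(e)=1$, and every $f$-system $M$ of dimension $me$, $m\in\mathbb N$, is
isomorphic to $N^m$.
\end{proposition}

\begin{proof}
We have $0<q(e)\le\dim\End N=1$. Put $a=\dim\Hom(N,M)$ and $b=\dim\Hom(M,N)$.
Lemma~\ref{ineq}, applied to $N^n\oplus M$, gives
\[
n^2+n(a+b)+\dim\End M\ge(n+m)^2\qquad\text{for all }n .
\]
Hence $a+b\ge2m$, so $a\ge m$ or $b\ge m$. Since $N$ is simple and
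$\End N=\mathbb C$, any $m$ linearly independent morphisms $N\to M$ define an
injection $N^m\to M$, and any $m$ linearly independent morphisms $M\to N$
define a surjection $M\to N^m$. The dimensions agree, so in either case we
obtain an isomorphism.
\end{proof}

\section{Root pairs}

Call $(d,f)\in\cS$ \emph{realizable} if $d$ and $f$ are the dimension and a
character of an indecomposable locally-scalar representation.

\begin{lemma}\label{refl}
1. If $(d,f)$ is realizable and $F^\circ$ is defined at it, then $F^\circ(d,f)$
is realizable and $F^\circ F^\circ(d,f)=(d,f)$. The same holds for $F^\bullet$.

2. If $(d,f)$ is realizable and $d$ is not a simple root, then both $F^\circ$
and $F^\bullet$ are defined at $(d,f)$.
\end{lemma}

\begin{proof}
1. For even $i$, condition \eqref{ls} says that
$h\mapsto f_i^{-1/2}(\Gamma_{ji}h)_{j\sim i}$ is an isometry of $H_i$ into
$K_i=\bigoplus_{j\sim i}H_j$. Identify $H_i$ with its image, and let $P_i$ be
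the orthogonal projection of $K_i$ onto it. Then
$\Gamma_{ij}=\sqrt{f_i}\,P_i|_{H_j}$. Conversely, any orthogonal projections
$P_i$ in the spaces $K_i$ define, by this formula, operators satisfying
\eqref{ls} at the even vertices. At an odd vertex $j$, condition \eqref{ls}
reads
\[
\sum_{i\sim j}f_i\,(P_i)_{jj}=f_j\,I_{H_j}.
\]
Replace every $P_i$ by $1-P_i$. The dimension becomes $c^\circ d$, and the sum
above becomes $((Af)_j-f_j)I_{H_j}$. So we obtain a locally-scalar
representation with dimension and character $F^\circ(d,f)$.

In any subrepresentation $(L_i)$ we have $L_i=P_i(\bigoplus_{j\sim i}L_j)$ for
even $i$. Thus subrepresentations correspond bijectively to families of
subspaces $L_j\subset H_j$, $j$ odd, such that each $\bigoplus_{j\sim i}L_j$ is
invariant under $P_i$. This condition is the same for $1-P_i$, so the new
representation is indecomposable too. The odd coordinates of $d$ have not
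changed, and neither has $f$ outside the odd part of the support. Hence the new
pair lies in $\cS$, and $F^\circ$ is defined at it and returns $(d,f)$.

2. Suppose $f_i=0$. Then $H_i\ne0$, and \eqref{ls} gives $\Gamma_{ji}=0$ for
all $j\sim i$. Any line in $H_i$ is then a subrepresentation, so $d=\bar i$.
\end{proof}

By Example~\ref{ex1} and Lemma~\ref{refl}, all root pairs are realizable. Note
also that if a sequence $d^0,d^1,\dots$ is formed by applying $c^\circ$ and
$c^\bullet$ alternately, then \eqref{cc} gives
\begin{equation}\label{rec}
d^{k-1}+d^{k+1}=Ad^k .
\end{equation}

\begin{proposition}\label{roots}
For a Dynkin graph, every realizable pair is a root pair, and every positive
root is the dimension of a realizable pair.
\end{proposition}

\begin{proof}
Let $e$ be a positive root which is not simple. For each $i$ the inequality
$q(e-\bar i)\ge1$ says that $(Ae)_i-e_i\ge e_i-1$. So $(Ae)_i-e_i\ge0$ if
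$e_i\ge1$, and this is also clear if $e_i=0$. Thus $c^\circ e$ and $c^\bullet e$
are positive roots.

Let $d$ be a positive root, and put $d^0=d$, $d^1=c^\circ d^0$,
$d^2=c^\bullet d^1$, and so on. Some $d^k$ is simple. Otherwise all $d^k$ would
lie in the finite set of positive roots, and by \eqref{rec} the vectors
\[
(2-A)(d^1+\dots+d^n)=d^1-d^0+d^n-d^{n+1}
\]
would be bounded. This is impossible, since $2-A$ is invertible and
$d^1+\dots+d^n$ is unbounded. Let $d^k=\bar g$ be the first simple term. If
$k>0$, the last transformation applied has parity opposite to $g$, since the
other one sends $\bar g$ to $-\bar g$, whereas $d^{k-1}$ is positive.

Start from any simplest pair of dimension $\bar g$ and retrace the $k$ steps,
using $F^\circ,F^\bullet$ in place of $c^\circ,c^\bullet$. The first step is
defined by the remark on parity, and the others by Lemma~\ref{refl}. We obtain a
realizable pair of dimension $d$.

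Now let $(d,f)$ be any realizable pair. By Proposition~\ref{rigid}, $d$ is a
positive root. By Lemma~\ref{refl} we may perform the $k$ steps on $(d,f)$. We
reach a realizable pair of dimension $\bar g$, that is, a simplest pair.
Retracing the steps returns $(d,f)$, which is therefore a root pair.
\end{proof}

\begin{proposition}\label{unbounded}
For an extended Dynkin tree, the dimensions of realizable pairs are unbounded.
\end{proposition}

\begin{proof}
Choose $g$ with $\delta_g$ maximal; by symmetry, let $g$ be odd. Put
$d^{-1}=c^\bullet\bar g=-\bar g$, $d^0=\bar g$, $d^1=c^\circ d^0$, and so on.
Since $A\delta=2\delta$, equation \eqref{rec} shows that the numbers
$\delta\cdot d^k$ form an arithmetic progression. Hence
$\delta\cdot d^k=(2k+1)\delta_g$. So the $d^k$ are unbounded, and none with
$k\ge1$ is a simple root. By Lemma~\ref{refl} and induction, each $d^k$ with
$k\ge0$ is the dimension of a realizable pair.
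\end{proof}

\section{Analogue of the Gabriel theorem}

Fix any orientation $Q$ of $G$. Write $\cE=R\oplus R'$, where the blocks of
operators in $R$ go along the arrows of $Q$, and those in $R'$ go against them.
The form $\omega$ is a perfect pairing between $R$ and $R'$. A representation of
$Q$ on $V$ is an element $x\in R$, and its endomorphisms are the $C\in\cD$ with
$[C,x]=0$. For $x\in R$ and $y\in R'$, the operators $(x+y)^2$ and $xy+yx$ have
the same diagonal blocks. So by \eqref{key}, $(V,x+y)$ is an $f$-system if and
only if
\begin{equation}\label{crit}
\omega([C,x],y)=\tr(\eps Cf)\qquad\text{for all }C\in\cD .
\end{equation}

\begin{lemma}\label{lift}
Let $x$ be an indecomposable representation of $Q$ of dimension $d$, and let $f$
satisfy \eqref{trace}. Then $(V,x+y)$ is an $f$-system for some $y\in R'$.
\end{lemma}

\begin{proof}
An endomorphism $C$ of $x$ has only one eigenvalue $\lambda$, since its
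generalized eigenspaces decompose $x$. Hence
$\tr(\eps Cf)=\lambda\sum\eps_if_id_i=0$. So $[C,x]\mapsto\tr(\eps Cf)$ is a
well-defined linear form on the subspace $[\cD,x]$ of $R$. Extend it to $R$ and
write it as $\omega(\,\cdot\,,y)$. This is \eqref{crit}.
\end{proof}

\begin{proposition}\label{unit}
If $G$ is a Dynkin graph, every indecomposable finite-dimensional
representation $x$ of $Q$ is unitarizable.
\end{proposition}

\begin{proof}
We first show that the dimension $d$ of $x$ is a positive root. A real vector
space is not a countable union of proper subspaces. So we can choose a real
vector $f$ such that the integer solutions $e$ of $\sum\eps_if_ie_i=0$ are
exactly those proportional to $d$. Extend $x$ to an $f$-system $M$ by
Lemma~\ref{lift}, and take a simple subsystem $N$, of dimension $e$ say. By
\eqref{trace}, $e$ is proportional to $d$. By Proposition~\ref{rigid},
$q(e)=1$, so the coordinates of $e$ have no common factor and $d=me$ with
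$m\in\mathbb N$. The same proposition gives $M\cong N^m$. As $x$ is
indecomposable, $m=1$ and $q(d)=1$.

By Proposition~\ref{roots} there is an indecomposable locally-scalar
representation $\pi$ of dimension $d$. Its character $f'$ satisfies
\eqref{trace}, so $x$ extends to an $f'$-system. By Proposition~\ref{rigid} this
system is isomorphic to $\pi$. The scalar products of $\pi$, carried to $V$ by
the isomorphism, unitarize $x$.
\end{proof}

\begin{proposition}\label{nonunit}
If $G$ is an extended Dynkin tree, then $Q$ has an indecomposable
representation of dimension $2\delta$ which is not unitarizable.
\end{proposition}

\begin{proof}
Let $V$ have dimension $\delta$. We first find $u\in R$ with only scalar
endomorphisms. Put $\langle e,e'\rangle=\sum_ie_ie'_i-\sum_{j\to i}e_je'_i$, so
that $q(e)=\langle e,e\rangle$. Let $e\ne0,\delta$ be an integer vector with
$0\le e\le\delta$. The pairs consisting of an element of $R$ and an invariant
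graded subspace of dimension $e$ form a vector bundle over a product of
Grassmannians, of total dimension $\dim R+\langle e,\delta-e\rangle$. By (T2),
\[
\langle e,\delta-e\rangle+\langle\delta-e,e\rangle=-q(e)-q(\delta-e)<0,
\]
so one of the two terms on the left is negative. Hence, if $u$ lies outside
finitely many proper subvarieties of $R$, there is no such $e$ for which $u$ has
subrepresentations of both dimensions $e$ and $\delta-e$. The kernel and image
of a nonzero noninvertible endomorphism would be two such subrepresentations.
So every endomorphism of $u$ is equal to its eigenvalue.

Since $q(\delta)=0$, we have $\dim R=\dim\cD$. Therefore $[\cD,u]$ is a
hyperplane in $R$. Choose $\xi\in R$ outside it, and consider the representation
\[
x=\begin{pmatrix}u&\xi\\0&u\end{pmatrix}\quad\text{on }V\oplus V .
\]
If $\left(\begin{smallmatrix}\alpha&\beta\\\gamma&\eta\end{smallmatrix}\right)$
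is an endomorphism of $x$, then
\[
[\gamma,u]=0,\quad[\alpha,u]=\xi\gamma,\quad[\eta,u]=-\gamma\xi,\quad
[\beta,u]=\xi\eta-\alpha\xi .
\]
The first equation makes $\gamma$ scalar. The next two give $\gamma=0$ and make
$\alpha,\eta$ scalar, and the last gives $\alpha=\eta$. Thus every endomorphism
has a single eigenvalue, and $x$ is indecomposable.

Suppose that $x+x^*$ is locally-scalar, with character $f$, for some scalar
products. The two copies of $V$ need not be orthogonal. Let $z\in R'$ be the
lower left block of $x^*$. Apply \eqref{crit} on $V\oplus V$ with $y=x^*$, first
to $C=\left(\begin{smallmatrix}0&\beta\\0&0\end{smallmatrix}\right)$ and then to
$C=\left(\begin{smallmatrix}1&0\\0&0\end{smallmatrix}\right)$. We get
\[
\omega([\beta,u],z)=0\quad(\beta\in\cD),\qquad
\omega(\xi,z)=\sum_i\eps_if_i\delta_i=0,
\]
the last equality by \eqref{trace}. Since $[\cD,u]$ and $\xi$ span $R$, it
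follows that $z=0$. So $V\oplus0$ is invariant under both $x$ and $x^*$, and its
orthogonal complement is invariant under $x$. This contradicts the
indecomposability of $x$.
\end{proof}

\begin{theorem}[Kruglyak--Roiter]
Let $G$ be a finite tree and $Q$ any orientation of $G$.

1. The following are equivalent:

\quad a) $G$ is a Dynkin graph;

\quad b) $G$ is finitely representable;

\quad c) all indecomposable finite-dimensional representations of $Q$ are
unitarizable.

2. Under these conditions, taking the dimension and the character gives a
bijection from the (unitary) equivalence classes of indecomposable
locally-scalar representations of $G$ onto the equivalence classes of root
pairs.
\end{theorem}

\begin{proof}
1. Let $G$ be a Dynkin graph. By Proposition~\ref{discrete} all locally-scalar
representations are discrete, so the indecomposable ones are
finite-dimensional. By Proposition~\ref{rigid} their dimensions lie in the
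finite set of positive roots, and two of them with the same dimension and
character are isomorphic. If $C$ is an isomorphism, then $C^*C$ is an
endomorphism and hence a scalar, so a multiple of $C$ is unitary. This proves
b), and c) is Proposition~\ref{unit}.

If $G$ is not a Dynkin graph, it contains an extended Dynkin tree by (T2).
Extending a representation of a subtree by zero does not affect
indecomposability, local scalarity or unitarizability. So b) fails by
Proposition~\ref{unbounded}, and c) fails by Proposition~\ref{nonunit}.

2. Given an indecomposable locally-scalar representation, give its character
any positive values outside the support. We obtain a realizable pair, which is
a root pair by Proposition~\ref{roots}. Its class depends only on the
equivalence class of the representation. The resulting map is surjective
because all root pairs are realizable. It is injective by the uniqueness proved
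in part~1, since the values of a character outside the support do not affect
\eqref{ls}.
\end{proof}

\begin{remark}
The proof of Proposition~\ref{unit} gives more than c). An indecomposable
representation of a Dynkin quiver of dimension $d$ is unitarizable with
\emph{every} character $f$ for which $(d,f)$ is a root pair. It also shows that
$d$ is a positive root and determines the representation. Thus the finiteness
statement in Gabriel's theorem over $\mathbb C$ is a by-product.
\end{remark}

\begin{remark}
A graph containing a cycle is not finitely representable. Put $\mathbb C$ at the
vertices of the cycle and $0$ elsewhere, and put numbers of modulus $1$ on the
edges of the cycle. The character does not depend on these numbers, while their
product around the cycle is an invariant. So a) and b) are equivalent for all
connected finite graphs.
\end{remark}

\end{document}
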